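\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\title{On the finiteness of non-convex Dziobek configurations with any number of bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Newtonian central configurations of $n$ bodies spanning a space of dimension $n-2$, with one body inside the simplex formed by the others. For every $n$ and all positive masses we prove that there are only finitely many of them in which the interior body is at least four times as heavy as one of its two nearest neighbours. No genericity is assumed, and the remaining masses are unrestricted. The proof uses the signature of the linearised equations to rule out closed real curves of solutions. We show also that the configurations of dimension $n-2$ which are not inscribed in a sphere are finite in number, unless the masses satisfy an explicit relation.
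\end{abstract}

\section{Introduction}

Consider $n$ bodies with positive masses $m_i$ at distinct points $q_i$ of a Euclidean space. They form a {\it central configuration} if
\begin{equation}\label{cc}
\sum_{j\ne i}m_j\frac{q_j-q_i}{r_{ij}^3}=-\lambda(q_i-q_G)
\end{equation}
for some $\lambda>0$ and all $i$, where $r_{ij}=|q_i-q_j|$ and $q_G$ is the centre of mass. We always count the configurations up to similarity. The problem, going back to Chazy and Wintner, is whether their number is finite for given masses. Its planar case is the sixth problem of Smale \cite{Sm}.

In the plane, finiteness for all masses was proved for four bodies by Hampton and Moeckel \cite{HM}. Albouy and Kaloshin \cite{AK} treated five bodies outside a set of masses of codimension two. Recent preprints cover all masses for five \cite{CT,LL1} and six \cite{To} bodies, and generic masses for any number of bodies \cite{LL3}.

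The other natural generalisation of the planar four-body problem is given by the {\it Dziobek configurations} \cite{Dz}, whose affine span has dimension $n-2$. Moeckel \cite{Mo} proved their finiteness for generic masses (see also Dias \cite{Di}), and Leandro \cite{Le} studied a symmetric class. For $n=5$ Hampton and Jensen \cite{HJ} made the genericity conditions explicit, and K.~Liu and Y.~Liu \cite{LL2} have now removed them, by a case analysis of the poles on a complex curve of solutions. The number of such cases grows rapidly with $n$.

In this paper we consider the {\it non-convex} Dziobek configurations, in which one body lies in the interior of the simplex spanned by the others. Our main result holds for any number of bodies and has no exceptional masses.

\begin{theorem}\label{main}
For every $n\ge4$ and all positive masses there are only finitely many non-convex Dziobek configurations in which the interior body is at least four times as heavy as one of the two bodies nearest to it.
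\end{theorem}

\begin{cor}
Suppose that $m_j\le m_0/4$ for all $j\ne0$, with at most one exception. Then there are finitely many Dziobek configurations with the body of mass $m_0$ inside.
\end{cor}

The constant does not depend on $n$, and the interior body may carry an arbitrarily small part of the total mass. The proof stays in the real domain. We show that an infinite set of solutions would contain a smooth closed curve, and then find a function which can have no maximum on it.

For the other configurations we have a weaker statement. Write $m(A)=\sum_{i\in A}m_i$. We call the masses {\it exceptional} if the bodies can be partitioned into non-empty sets $A_1,B_1,\dots,A_h,B_h$, $h\ge0$, and two sets $C_\pm$, each empty or with at least two elements, so that for some choice of signs
\begin{equation}\label{exc}
m(C_+)-m(C_-)+2\sum_{a=1}^h\pm\sqrt{m(A_a)\,m(B_a)}=0.
\end{equation}

\begin{theorem}\label{second}
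For every $n\ge4$ and all non-exceptional positive masses there are only finitely many Dziobek configurations which are not inscribed in a sphere. In particular, there are finitely many non-convex ones.
\end{theorem}

Here we follow the strategy of \cite{LL2}. These two theorems do not settle the finiteness problem for all Dziobek configurations, and we describe what is left in the last section.

\section{The Dziobek relations}

We recall the standard form of the equations (see \cite{Mo,LL2}). Label the bodies $0,1,\dots,N$, where $N=n-1$, and rescale so that $\lambda$ is the total mass. Then (\ref{cc}) becomes
$$\sum_{j\ne i}m_j(1-r_{ij}^{-3})(q_j-q_i)=0.$$
Up to a factor, a Dziobek configuration has one affine relation $\sum a_i=0$, $\sum a_iq_i=0$. The symmetric matrix with off-diagonal entries $m_im_j(1-r_{ij}^{-3})$ and zero row sums has all its rows proportional to $a$, so it equals $(\kappa a_ia_j)$. Since
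$$\sum_{i\ne j}a_ia_j(r_{ij}^2-1)=\sum a_i^2>0,$$
we have $\kappa>0$. Setting $z_i=\sqrt\kappa\,a_i/m_i$, we find
$$r_{ij}^2=s(z_iz_j),\qquad s(t)=(1-t)^{-2/3}.$$
The sum $\sum_ja_jr_{ij}^2=\sum_ja_j|q_j|^2$ does not depend on $i$. Thus $z_iz_j<1$ for $i\ne j$, and
\begin{equation}\label{dz}
\sum_{j}m_jz_j=0,\qquad \sum_{j\ne i}m_jz_j\,s(z_iz_j)=c,\quad i=0,\dots,N.
\end{equation}
The vector $z$ determines the configuration. The constant $c$ vanishes exactly when $|q|^2$ agrees with an affine function on the bodies, that is, when they lie on a sphere. The relations (\ref{dz}) describe the critical points of
$$\Phi(z)=\sum_{i<j}m_im_j(1-z_iz_j)^{1/3}$$
on the hyperplane $\sum m_jz_j=0$.

For $t<1$ we will use the functions
$$\tau=\frac t{1-t},\qquad e=ts'=\frac23\tau s,\qquad K=s+e=\frac{s+2s^{5/2}}3.$$
Subscripts $ij$ mean the value at $t=z_iz_j$. We allow $i=j$ when $z_i^2<1$, although $s_{ii}$ is then not a squared distance. The function $K$ is positive and increasing, has positive Taylor coefficients, and $K(0)=1$. We have also
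\begin{equation}\label{ids}
te'=\Bigl(1+\frac53\tau\Bigr)e,\qquad e=s-1+\chi(s),\qquad \chi(s)=\frac23s^{5/2}-\frac53s+1.
\end{equation}
Since $\chi(1)=\chi'(1)=0$ and $\chi''=\frac52\sqrt s$,
\begin{equation}\label{chi}
\chi(s)\ge\tfrac54(s-1)^2\quad(s\ge1),\qquad \chi(s)\le\tfrac54(s-1)^2\quad(0<s\le1).
\end{equation}

\section{The non-convex solutions}

If body $0$ is the interior one, we may take $z_0<0<z_1,\dots,z_N$. Let $\mathbf C$ be the set of all real solutions of (\ref{dz}) with these signs and with $z_iz_j<1$ for $i\ne j$, whether or not they come from a configuration. In sections 3--6 the indices $j,k,l$ run from $1$ to $N$. Put
$$b_j=\frac{m_jz_j}{m_0|z_0|},\qquad \sigma_j=s_{0j}<1,\qquad \gamma=\frac c{m_0|z_0|}.$$
The $b_j$ are the barycentric coordinates of the interior body, and (\ref{dz}) reads
\begin{equation}\label{bar}
\sum_lb_l=1,\qquad \sum_lb_l\sigma_l=\gamma,\qquad \sum_{l\ne j}b_ls_{jl}=\gamma+\sigma_j.
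\end{equation}
Subtracting two of these equations, we have
\begin{equation}\label{sec}
(b_j-b_k)s_{jk}=\sum_{l\ne j,k}b_l(s_{jl}-s_{kl})+\sigma_k-\sigma_j.
\end{equation}
Hence the $b_j$ are ordered in the same way as the $z_j$ (cf.\ Albouy, Fu and Sun \cite{AFS}), and $z_j=z_k$ implies $b_j=b_k$ and $m_j=m_k$. At each point of $\mathbf C$ we number the bodies so that
$$z_1\ge z_2\ge\dots\ge z_N,\qquad b_1\ge b_2\ge\dots\ge b_N.$$
Then $\sigma_1\le\sigma_2\le\dots$, so bodies $1$ and $2$ are the nearest to body $0$. Note that $z_k<1$ for $k\ge2$.

Only bodies of equal mass can exchange their places in this order, so the ordered sequence of the masses is locally constant on $\mathbf C$. Therefore the condition
\begin{equation}\label{light}
\min(m_1,m_2)\le m_0/4
\end{equation}
defines an open and closed subset $\mathbf C'\subset\mathbf C$. We have to prove that it is finite.

\begin{prop}\label{comp}
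The set $\mathbf C$ is compact.
\end{prop}

Indeed, $\gamma<1$ and $b_1\ge1/N$, so (\ref{bar}) gives $s_{jk}\le s_{12}\le2N$ for $j\ne k$. Thus these products $z_jz_k$ stay away from $1$. The numbers $|z_0|$ and $z_1$ are comparable. If $z_1\to\infty$, then $z_l<1/z_1$ and $b_l=O(z_1^{-2})$ for $l\ge2$. The equation for $j=1$ gives $\sigma_1=O(z_1^{-2})$, whereas $\sigma_1$ has the exact order $z_1^{-4/3}$. So $z$ is bounded, and $\gamma\ge\sigma_1$ is bounded away from zero. Finally, $z_j\to0$ would give $1-b_j=\gamma+1+o(1)$, which is impossible. This completes the proof.

\begin{prop}\label{bb}
For $k\ge2$
\begin{equation}\label{b1}
b_1\ge b_k+\frac{\sigma_k-\gamma}{\sigma_k+\gamma},\qquad b_k\le\frac{\gamma}{\sigma_k+\gamma},
\end{equation}
and for $k\ge3$
\begin{equation}\label{b2}
b_k\le\frac23\,\frac{\gamma}{\sigma_k+\gamma}.
\end{equation}
\end{prop}

For $l<k$ the relation (\ref{sec}) gives $\sigma_k-\sigma_l\le(b_1-b_k)s_{kl}$, and for $l>k$ this inequality is obvious. Summing it with the weights $b_l$, we get the first claim. Next, (\ref{bar}) implies
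$$\gamma=\sum_{j<l}b_jb_ls_{jl}.$$
The pairs containing $k$ contribute $b_k(\gamma+\sigma_k)$, which gives the second claim. If $k\ge3$, the pairs containing $1$ but not $k$ contribute at least half as much again, because
$$b_1b_2s_{12}\ge\tfrac12b_k(b_1s_{1k}+b_2s_{2k}),\qquad b_1b_ls_{1l}\ge b_kb_ls_{kl}\quad(l\ge3,\ l\ne k).$$
This proves (\ref{b2}).

\section{The linearised system}

In the variables $u_i=m_i\,\delta z_i$ the Hessian of $-3\Phi$ is the quadratic form
$$Q(u)=2\sum_{0\le i<j}K_{ij}u_iu_j+\sum_{i\ge0}d_iu_i^2$$
on the hyperplane $H=\{u_0+\dots+u_N=0\}$, where
$$d_0=-\sum_lb_le_{0l}>0,\qquad b_kd_k=\sum_{l\ne k}b_le_{kl}-e_{0k}.$$
By the kernel of $Q$ we mean its kernel on $H$. Let us introduce
$$\nu_k=1-\sigma_k,\qquad S_k=\sum_{l\ne k}b_l(s_{kl}-1),\qquad X_k=\sum_{l\ne k}b_l\chi(s_{kl}).$$
Then by (\ref{ids}) and (\ref{bar})
\begin{equation}\label{SX}
S_k=\gamma+b_k-\nu_k,\qquad b_k(d_k-1)=\gamma-\chi(\sigma_k)+X_k.
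\end{equation}
The signature of $Q$ is governed by the numbers
$$D_k=b_k(d_k-K_{kk}),\qquad k\ge2.$$
Bodies with equal $z_k$ have equal $D_k$, so these are continuous functions on $\mathbf C$.

We begin with the vector $v=(0,1,-1,0,\dots,0)$, which moves the two nearest bodies against each other. If $z_1=z_2$, then
\begin{equation}\label{tw}
Q(v)=d_1+d_2-2K_{12}=2D_2/b_2.
\end{equation}
In general we have the following inequality, valid on the whole of $\mathbf C$.

\begin{prop}\label{pair}
If $D_2\le0$, then $b_1Q(v)\le-b_2(K_{12}-K_{22})$.
\end{prop}

To prove this, consider on the interval $z_2\le\zeta\le z_1$ the function
$$g(\zeta)=\sum_{l\ge3}b_ls(\zeta z_l)-s(\zeta z_0),$$
and let the dot denote $\zeta\,d/d\zeta$. With $\Delta=b_1-b_2$ we have
$$g(z_1)-g(z_2)=s_{12}\Delta,\qquad b_1d_1=b_2e_{12}+\dot g(z_1),\qquad b_2d_2=b_1e_{12}+\dot g(z_2).$$
All the terms of $\dot g=\sum_{l\ge3}b_le(\zeta z_l)-e(\zeta z_0)$ are positive, so by (\ref{ids})
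\begin{equation}\label{gdd}
\ddot g\le\Bigl(1+\frac53\tau(\zeta z_2)\Bigr)\dot g.
\end{equation}
Integration gives $\dot g(z_1)-\dot g(z_2)\le(s_{12}+\frac52e_{12})\Delta$, and hence
$$b_1d_1\le b_2d_2+(K_{12}+\tfrac12e_{12})\Delta.$$
Using $d_2\le K_{22}$ and writing $J=K_{12}-K_{22}\ge0$, we obtain
\begin{equation}\label{J}
b_1Q(v)\le-2b_2J+(\tfrac12e_{12}-J)\Delta.
\end{equation}
This is enough if $J\ge e_{12}/2$.

Otherwise $e_{22}>e_{12}/2$, so $\tau_{22}>\tau_{12}/2$. By (\ref{gdd}) the ratio $\dot g(\zeta)/e(\zeta z_2)$ does not increase, and $D_2\le0$ gives $\dot g(z_2)\le b_2s_{22}$. Integrating again, we have
$$s_{12}\Delta\le\frac{b_2s_{22}}{e_{22}}(s_{12}-s_{22}),$$
that is,
$$e_{12}\Delta\le b_2\frac{\tau_{12}}{\tau_{22}}(s_{12}-s_{22})\le2b_2J.$$
Together with (\ref{J}) this completes the proof.

\medskip

{\bf Example.} Let three unit masses form an equilateral triangle with $m_0$ at its centre. Then $s_{jk}=3\sigma$, where $\sigma=\sigma_j$, and
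$$D_2=D_3=\sigma\Bigl(\bigl(2\sqrt3-\tfrac23\bigr)\sigma^{3/2}-1\Bigr).$$
This vanishes at the well-known bifurcation value $m_0\approx0.77$, where $Q$ has a two-dimensional kernel. We are going to show that on $\mathbf C'$ only $D_2$ can vanish.

\section{The main estimate}

\begin{prop}\label{est}
On $\mathbf C'$ we have
$$b_2(d_2-1)\ge\gamma\frac{K_{02}^2}{\sigma_2},\qquad D_k\ge\gamma\frac{K_{0k}^2}{\sigma_k}\quad(k\ge3).$$
\end{prop}

We fix $k\ge2$ and drop this index from $b_k,\sigma_k,\nu_k,S_k,X_k$. Put
$$y=|z_0|z_k=\sigma^{-3/2}-1,\qquad \mu=\frac{K_{0k}^2}\sigma=\frac{\sigma(1+2\sigma^{3/2})^2}9,$$
and let $Y=X$ for $k=2$ and $Y=X-b(K_{kk}-1)$ for $k\ge3$. By (\ref{SX}) we have to show that
\begin{equation}\label{L}
L=F+(1-\mu)(S-b)+Y\ge0,\qquad\mbox{where}\quad F=(1-\mu)\nu-\chi(\sigma).
\end{equation}
Recall that $K_{kk}-1=2(s_{kk}-1)+\chi(s_{kk})$.

\medskip

{\bf The case $\sigma\le16/25$.} Let $t=z_1z_k$ and $w=s_{1k}-1$. If $i\in\{1,2\}$ is the light body in (\ref{light}), then
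$$\frac{z_1}{|z_0|}\ge\frac{z_i}{|z_0|}=\frac{m_0}{m_i}b_i\ge4b,$$
so $t\ge4yb$. For $k\ge3$ put $w'=s_{kk}-1\le w$. Keeping only the terms $l=1,2$, we have
$$S\ge b(w+w'),\qquad Y\ge b(\tfrac54w^2-2w').$$
The total coefficient of $w'$ in the resulting bound for $L$ is negative, so
\begin{equation}\label{phi}
L\ge F-b\varphi,\qquad \varphi=1-\mu+2\mu w-\tfrac54w^2.
\end{equation}
For $k=2$ this follows from $S\ge0$ and $Y\ge\frac54bw^2$.

In the present case $\mu<1/3$, and we claim that $4w\varphi\le1+w$. This is linear in $\mu$, and for $\mu=0$ and $\mu=1/3$ it says that
$$3w-5w^3\le1,\qquad \tfrac53w+\tfrac83w^2-5w^3\le1.$$
The maxima of the left hand sides for $w\ge0$ are $2/\sqrt5$ and $650/729$, so the claim holds. Since
$$t=1-(1+w)^{-3/2}\le\frac{3w}{2(1+w)},$$
we have $t\varphi\le3/8$, and therefore $b\varphi\le3/(32y)$.

On the other hand, in terms of $r=\sqrt\sigma\le4/5$,
$$yF=\frac{1-r^3}r\left(\frac23(1-r^3)-\frac19(1-r^2)(1+2r^3)^2\right).$$
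The critical points of $(1-r^2)(1+2r^3)^2$ in $(0,1)$ satisfy $8r^3-6r+1=0$. Its maximum on $[0,1]$ is attained at $r=\cos(2\pi/9)$ and equals $1.490\ldots<3/2$. Thus
$$yF\ge\frac{61}{100}\left(\frac{122}{375}-\frac16\right)>0.096>\frac3{32},$$
and $L>0$ by (\ref{phi}).

\medskip

{\bf The case $\sigma\ge16/25$.} We first show that
$$p=\gamma-\nu=S-b\ge0.$$
Suppose that $\gamma<\nu\le9/25$. Then $S<b$, and also $S_2<b_2$, because $\nu_2\ge\nu$. By (\ref{b1}) we have $b<\nu$ and $b_1>b+1-2\nu$. We use the inequalities $s(t)-1\ge\frac23t$ and $y\ge\frac32\nu$.

If $m_1\le m_0/4$, then
$$S\ge\tfrac23b_1z_1z_k\ge\tfrac83yb_1^2\ge4\nu b_1^2.$$
For $\nu\le1/4$ we have $b_1>1/2$, so $S>\nu>b$. For $\nu\ge1/4$ we have $S\ge b_1^2>4b(1-2\nu)>b$.

If $m_2\le m_0/4$, then $\sigma_1\le\gamma<9/25$ gives $|z_0|z_1>3$. Since $b_1>7/25$,
$$S_2\ge\tfrac23b_1z_1z_2\ge\tfrac83|z_0|z_1b_1b_2>b_2.$$
Both possibilities are contradictory, so $p\ge0$.

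The function $\mu(\sigma)$ is convex, with $\mu(1)=1$ and $\mu(16/25)<0.2914$. Hence, using (\ref{chi}),
\begin{equation}\label{F}
1-\mu\ge1.96\,\nu,\qquad F\ge0.71\,\nu^2.
\end{equation}
This proves (\ref{L}) for $k=2$, when $Y\ge0$.

Now let $k\ge3$ and $x=\gamma/\sigma$, so that $p=\sigma x-\nu$. The function $b^2/(b+a)$ increases with $b$ for $a\ge0$, and $b\le1/3$. So Proposition \ref{bb} gives $b^2/b_1\le\omega(x)$, where
$$\omega(x)=\frac{4x^2}{3(1+x)(3-x)}\quad(x\le1),\qquad \omega(x)=\frac13\quad(x\ge1).$$
Put $w_l=s_{kl}-1$, $b_2'=b_2-b$, and $b_l'=b_l$ for the other $l\ne1,k$. Since $s_{kk}\le s_{2k}\le s_{1k}$,
$$Y\ge\frac54\Bigl(b_1w_1^2+\sum b_l'w_l^2\Bigr)-2bw_1,\qquad S\le(b_1+b)w_1+\sum b_l'w_l,$$
where $\sum b_l'=1-b_1-2b$. Completing the squares, we get for any $\beta\ge0$
$$Y-\beta S\ge-\frac{\beta^2}5-\frac45\beta b-\frac{(2+\beta)^2b^2}{5b_1}.$$
As $S=p+b$, it follows that
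\begin{equation}\label{beta}
L\ge F+(1-\mu+\beta)p-\frac{\beta^2}5-\frac{(2+\beta)^2}5\,\omega(x).
\end{equation}
For fixed $\sigma$ and $\beta$ the right hand side increases with $x$ when $x\ge1$. So it is enough to make it non-negative, by a choice of $\beta$, for each $x$ with $\nu/\sigma\le x\le1$.

For $0.64\le\sigma\le0.81$ we take $\beta=0$. On $[0,1]$ the function
$$\omega=\frac1{3(1+x)}+\frac3{3-x}-\frac43$$
is convex, so we only need to check the end points. At $x=\nu/\sigma$ we have $p=0$ and
$$\frac45\omega=\frac{16\,\nu^2}{15(4\sigma-1)}<0.69\,\nu^2<F.$$
At $x=1$ the right hand side of (\ref{beta}) is at least $(1-\mu)\sigma-\frac54\nu^2-\frac4{15}$. The function $(1-\mu)\sigma-\frac54\nu^2$ is concave in $\sigma$, and its values at $0.64$ and $0.81$ exceed $0.29$ and $0.32$. Both are greater than $4/15$.

For $\sigma\ge0.81$ we take $\beta=p/2\le x/2$. On $[0,1]$ we have
$$(2+x/2)^2\le\tfrac{25}{16}(1+x)(3-x),$$
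so the last term of (\ref{beta}) is at most $\frac5{12}x^2=C(\nu+p)^2$ in modulus, where $C=5/(12\sigma^2)<0.64$. Thus the right hand side of (\ref{beta}) is at least
$$(F-C\nu^2)+p\left[1-\mu-2C\nu+\Bigl(\frac9{20}-C\Bigr)p\right],\qquad 0\le p\le1-2\nu.$$
By (\ref{F}) the first term is positive, and so is the square bracket at $p=0$. At $p=1-2\nu$ the bracket is at least
$$0.45+1.06\,\nu-\frac5{12(1-\nu)^2}.$$
This function is concave, and positive at $\nu=0$ and $\nu=0.19$. Since the bracket is linear in $p$, the proof of Proposition \ref{est} is complete.

\section{Closed curves of solutions}

The estimate gives us large subspaces on which $Q$ is positive.

\begin{prop}\label{pos}
On $\mathbf C'$ the form $Q$ is positive definite on the subspace $u_1=u_2=0$ of $H$. If $D_2\ge0$, it is positive definite on the subspace $u_1=0$.
\end{prop}

Let $W=\{3,\dots,N\}$ in the first case and $W=\{2,\dots,N\}$ in the second. On the subspace in question
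$$Q(u)=(1+d_0)u_0^2+2u_0\ell(u)+P(u),$$
where
$$\ell(u)=\sum_{k\in W}K_{0k}u_k,\qquad P(u)=\sum_{j,k\in W}(K_{jk}-1)u_ju_k+\sum_{k\in W}\frac{D_k}{b_k}u_k^2.$$
The double sum is non-negative, because $z_k<1$ on $W$ and $K-1$ has non-negative Taylor coefficients. We claim that
\begin{equation}\label{CS}
\ell(u)^2\le\eta P(u),\qquad \eta=\frac1\gamma\sum_{k\in W}b_k\sigma_k<1.
\end{equation}
In the first case this is the Cauchy--Schwarz inequality combined with Proposition \ref{est}.

In the second case write $P=P_1+\sum_{k\ge3}D_ku_k^2/b_k$. The form $P_1$ is non-negative, and on the coordinate vector $f$ of body $2$ it takes the value $d_2-1>0$. With $\alpha=K_{02}/(d_2-1)$ we have
$$\ell(u)=\alpha P_1(f,u)+\sum_{k\ge3}R_ku_k,\qquad R_k=K_{0k}-\alpha(K_{2k}-1).$$
Since $1\le K_{2k}\le K_{22}\le d_2$ and $K_{02}\le K_{0k}$, we have $0\le R_k\le K_{0k}$. Therefore
$$\ell(u)^2\le\left(\frac{K_{02}^2}{d_2-1}+\sum_{k\ge3}\frac{b_kK_{0k}^2}{D_k}\right)P(u),$$
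and (\ref{CS}) follows again from Proposition \ref{est}.

Thus $Q\ge d_0u_0^2+(1-\eta)P$. If this vanishes, then $u_0=0$ and $u_k=0$ for $k\ge3$, so $u=0$. This proves the proposition.

\medskip

We can now locate the kernel. If $Q$ is positive definite on $V_+$ and negative definite on $V_-$, then $V_+\oplus V_-$ contains no non-zero vector of the kernel, since
$$Q(u_++u_-,u_+-u_-)=Q(u_+)-Q(u_-).$$
We call a point with $z_1=z_2$ and $D_2=0$ a {\it twin point}. By (\ref{tw}) and Proposition \ref{pair}, $Q(v)<0$ at all other points with $D_2\le0$. Taking $V_-=\mathbb Rv$ at these points, we have:

\begin{cor}\label{ker}
Let $u$ be a non-zero vector in the kernel of $Q$ at a point of $\mathbf C'$.
\begin{enumerate}
\item If $D_2\ge0$, then $u_1\ne0$.
\item If $D_2<0$, then $u_1+u_2\ne0$.
\item If $D_2=0$, then this is a twin point.
\end{enumerate}
In particular, the kernel has dimension at most one.
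\end{cor}

Let us prove Theorem \ref{main}. By the corollary and the implicit function theorem, $\mathbf C'$ is locally contained in a smooth analytic arc, on which it is the zero set of an analytic function. So near each of its points it is either that point or the whole arc. If $\mathbf C'$ is infinite, then by Proposition \ref{comp} it contains a smooth closed curve $\Gamma$. The tangent line of $\Gamma$, in the variables $u$, is the kernel of $Q$.

We claim that $D_2$ does not change sign on $\Gamma$. Its zeroes on $\Gamma$ are twin points. At such a point $m_1=m_2$, and $z_3<z_2$ because $D_3>0$. We have $d_1=d_2=K_{12}$ there, so $v$ lies in the kernel and is tangent to $\Gamma$. If $\varepsilon$ is a local parameter on $\Gamma$, then $|z_1-z_2|$, and with it $K_{12}-K_{22}$, has the exact order $|\varepsilon|$.

On the other hand, $Q(v)=d_1+d_2-2K_{12}$ is a smooth function of $z$, which is symmetric in $z_1,z_2$ and vanishes at the twin point. Hence it is $O(\varepsilon^2)$ on $\Gamma$. By Proposition \ref{pair} this is possible only if $D_2>0$ for all small $\varepsilon\ne0$. It follows that either $D_2\ge0$ on the whole of $\Gamma$, or $D_2<0$ on the whole of $\Gamma$.

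In the first case take a point of $\Gamma$ where $\max_jz_j$ is largest. The tangent vector there has $u_1=0$. In the second case take a point where $\max_{j\ne k}(m_jz_j+m_kz_k)$ is largest. The numbers $m_jz_j$ are ordered in the same way as the $z_j$, so the tangent vector there has $u_1+u_2=0$. In both cases we contradict Corollary \ref{ker}. Thus $\mathbf C'$ is finite, and Theorem \ref{main} is proved.

\section{Complex curves and the exceptional masses}

We now drop all the sign conditions and prove Theorem \ref{second}. As in \cite{LL2}, we compare the zeroes and poles of the multiplier $c$ on a complex curve of solutions.

Suppose that (\ref{dz}) has infinitely many solutions with $c\ne0$. Then the complex algebraic variety
$$\rho_{ij}^3=1-z_iz_j\ne0,\qquad \sum_jm_jz_j=0,\qquad \sum_{j\ne i}m_jz_j\rho_{ij}^{-2}=c\ne0,$$
where $\rho_{ij}=\rho_{ji}$, contains an irreducible curve. On its smooth compact model all the variables are meromorphic functions, and some $z_i$ is non-constant. Multiplying the $i$-th equation by $m_iz_i$, we have
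\begin{equation}\label{row}
c\,m_iz_i=\sum_{j\ne i}m_im_j(\rho_{ij}^{-2}-\rho_{ij}).
\end{equation}
Near any point of the curve $\rho_{ij}^{-2}$ is bounded, unless $z_iz_j\to1$. In that case we call $i$ and $j$ {\it partners}. Let $A$ and $B$ be disjoint sets, each containing all the partners of the elements of the other. Sum (\ref{row}) over $A$ and over $B$, and subtract. The unbounded terms $\rho_{ij}^{-2}$ cancel, so
\begin{equation}\label{AB}
c\Bigl(\sum_{i\in A}m_iz_i-\sum_{i\in B}m_iz_i\Bigr)=O\bigl(1+\max|\rho_{ij}|\bigr).
\end{equation}

Consider a pole of the vector $z$, and let $z_i$ have the highest order there. Take
$$A=\{j:z_j/z_i\to1\},\qquad B=\{j:z_iz_j\to1\}.$$
The bracket in (\ref{AB}) is asymptotic to $m(A)z_i$, while the right hand side is $O(|z_i|^{2/3})$. Hence $c$ vanishes at this point.

Since $c$ is not identically zero, it also has a pole, and all the $z_i$ are finite there. By the $i$-th equation every body $i$ has a partner at this point, so no $z_i$ vanishes. Let $C_\pm$ be the sets where $z_i=\pm1$; neither of them has exactly one element. The other values come in pairs $a,1/a$, taken on non-empty sets $A,B$. Now the right hand side of (\ref{AB}) is bounded, so
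$$m(A)\,a=m(B)/a=\pm\sqrt{m(A)\,m(B)}.$$
Substituting this into $\sum m_iz_i=0$, we come to (\ref{exc}). For the non-convex configurations $c=m_0|z_0|\gamma>0$, so they are never inscribed in a sphere. This completes the proof.

\section{Concluding remarks}

We have seen that an infinite family of non-convex Dziobek configurations would need two things at once. The masses must satisfy one of the relations (\ref{exc}), and each of the two nearest neighbours of the interior body must have more than a quarter of its mass. We have not excluded this case. Nor do our results cover the convex configurations with exceptional masses, or the configurations inscribed in a sphere.

The constant $4$ enters only through Proposition \ref{est}, and we have not tried to optimise it. The example in section 4 shows that this proposition fails for a constant below $0.77$. To treat all non-convex configurations in the same way one would have to let several $D_k$ change sign, and to extend Proposition \ref{pair} from the two nearest bodies to the whole group with $D_k\le0$.

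\end{document}
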